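\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bD{{\mathbb D}}
\newcommand\cC{{\mathcal C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\cY{{\mathcal Y}}
\newcommand\oS{{\overline S}}
\newcommand\dR{{\rm dR}}
\newcommand\Dol{{\rm Dol}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The non-abelian Hodge locus via stable curves]
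{The anisotropic non-abelian Hodge locus via stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Engel and Tayou on integral
variations of Hodge structure with $\Q$-anisotropic monodromy in a family of
quasi-projective varieties: (1) finitely many representations occur, up to
the monodromy of the family, and (2) their non-abelian Hodge locus is
algebraic. After a reduction to curves, the local systems extend to the stable
curves at infinity. Algebraicity then follows from the properness of the Quot
scheme and Chow's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deligne \cite{Del87} proved that a smooth quasi-projective variety carries only
finitely many $\Z$-local systems of rank $n$ underlying a polarized pure
variation of Hodge structure ($\Z$-PVHS). Now let the variety move in a
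\emph{family} $\cY\to S$. By this we mean a smooth quasi-projective morphism of
complex varieties, with connected base and fibers, which is a topological fiber
bundle. Deligne \cite[Question 3.13]{Del87} and Simpson
\cite[Conjecture 12.3]{Sim97} raised the following questions.
\begin{enumerate}
\item[(Q1)] Does finiteness persist when all the fibers $Y_s$ are considered
at once?
\item[(Q2)] Do these local systems form an algebraic subset of the relative de
Rham moduli space $M_\dR(\cY/S,\GL_n)$?
\end{enumerate}
Engel and Tayou \cite{ET} showed that both answers are positive for the
following class of representations.

\begin{definition}
A representation into $\GL_n(\Z)$ has \emph{$\Q$-anisotropic monodromy} if every
$\Q$-cocharacter of the Zariski closure of its image is central.
\end{definition}

Let $P_s$ be the set of isomorphism classes of complex local systems on $Y_s$
that come from a rank $n$ $\Z$-PVHS with $\Q$-anisotropic monodromy, and put
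$P=\bigsqcup_sP_s$. Our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.2]{ET}}]\label{main}
Let $\cY\to S$ be a family and $0\in S$.
\begin{enumerate}
\item Up to conjugacy and the action of $\pi_1(S,0)$, only finitely many
representations $\pi_1(Y_0)\to\GL_n(\Z)$ are carried into some $P_s$ by transport
along a path from $0$ to $s$.
\item $P$ is a closed algebraic subvariety of $M_\dR(\cY/S,\GL_n)$.
\end{enumerate}
\end{theorem}

For projective fibers, $M_\dR$ is the space constructed in \cite{Sim94}. For open
fibers, assertion (2) is read in \cite{ET} on a projective compactification of a
finite cover. We prove it in that sense, and also in a form that requires no
choice of de Rham moduli space:
\begin{enumerate}
\item[(2$'$)] \emph{$P$ is closed in the relative character variety. Moreover,
there are a possibly disconnected smooth variety $T$, a morphism $T\to S$, and an
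algebraic flat bundle on $\cY\times_ST$ with regular singularities, whose
restrictions to the fibers are exactly the points of $P$.}
\end{enumerate}

\subsection{The non-abelian Hodge locus}
Call a complex local system \emph{Hodge} if it underlies a polarized complex
variation of Hodge structure, and \emph{integral} if its monodromy is conjugate
into $\GL_n(\Z)$. For a projective family, Simpson's non-abelian Hodge locus
consists of the integral Hodge local systems on the fibers. He showed that it is
analytic and proper over $S$, and hence algebraic when $S$ is projective
\cite[\S12]{Sim97}. Esnault and Kerz \cite{EK} extended the analytic theory to
open fibers. Hu and Zuo \cite{HZ} showed that algebraicity can fail for
non-integral local systems. We know of no proof of Theorem \ref{main} other than
the original one.

We deduce the theorem from a statement in which no moduli space appears. Fix
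$n$. Let $N(Y)$ be the set of isomorphism classes of integral Hodge local systems
of rank $n$ on $Y$ whose monodromy group has no unipotent element other than $1$.
Over a contractible open set $U\subset S$, a local system on one fiber extends
uniquely to $\cY_U$, and so can be \emph{transported} to the other fibers. A
collection of sets of local systems, one set for each fiber, is \emph{locally
constant} if transport identifies these sets near each point.

\begin{theorem}\label{strata}
For any family $\cY\to S$, the base is a finite disjoint union of smooth connected
locally closed subvarieties, along each of which the sets $N(Y_s)$ are finite and
locally constant.
\end{theorem}

Monodromy groups that contain nontrivial unipotent elements are not treated here.

\subsection{Strategy of the proof}
As in \cite{ET}, a level cover and the Lefschetz theorem reduce the problem to
compact curves. We then complete the family to a family of stable curves over a
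projective base $\oS$, and work near one point $b\in\oS$ at a time.

\subsubsection{Finiteness near a stable curve}
Vanishing cycles are short, so their monodromy is trivial, and the period map
stays bounded across the surrounding annuli. These two ideas are due to Engel and
Tayou \cite[\S3]{ET}, and the passage from bounded period maps to bounded traces
is Deligne's \cite{Del87}. We obtain the first from an elementary congruence, and
the second from the area argument familiar from Gromov compactness \cite{Gro85}.
Because we work near a single stable curve, no pants decompositions or
Fenchel--Nielsen coordinates are needed. The outcome is a finite list of local
systems defined on the total space near $b$, \emph{including its singular fibers}.

\subsubsection{Algebraicity}
This is the main simplification. For a local system on the list, the Hodge
filtrations on the smooth fibers are dense in a union of components of a Quot
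space, which is proper over a full neighborhood of $b$. Hence the locus where
$N(Y_s)$ jumps has analytic closure in $\oS$, and Chow's theorem applies. This
replaces \cite[\S\S4--5]{ET}: we use no Mumford--Tate groups, arithmetic
quotients, Barlet or Douady spaces of such quotients, or Moishezon criteria. No
result of \cite{ET} is assumed.

\subsection{Organization of the paper}
Section \ref{s:vhs} collects what we need about period maps. Sections
\ref{s:bound} and \ref{s:quot} carry out the two steps above for curves. Section
\ref{s:alg} proves Theorems \ref{strata} and \ref{main}.

\section{Variations of Hodge structures}\label{s:vhs}

\subsection{Period maps}
A polarized complex variation on a local system $V$ consists of a flat Hermitian
form $\psi$ and a smooth $\psi$-orthogonal decomposition $\bigoplus_p V^p$, with
$(-1)^p\psi$ positive definite on $V^p$. The subbundles
$F^p=\bigoplus_{q\ge p}V^q$ must be holomorphic and satisfy
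$\nabla F^p\subset F^{p-1}\otimes\Omega^1$. A $\Z$-PVHS of weight $k$ is such a
variation with a flat lattice, for which $\overline{V^p}=V^{k-p}$ and
$i^k\psi(u,\bar v)$ is an integral bilinear form.

The decompositions of a fiber of $V$ with given dimensions form the \emph{period
domain} $\bD$. It is open in a flag variety and homogeneous under the unitary group
$U(\psi)$, with compact stabilizers. A variation is the same thing as an
equivariant horizontal holomorphic map $\Phi$ from the universal cover to $\bD$.
We use three classical results. The first is usually stated for real variations,
and applies to complex ones through $V\oplus\overline V$.

\begin{theorem}[{\cite[\S\S9--10]{Gri70}, \cite[(3.17), (4.11)]{Sch73}}]
\label{schwarz}
There is an invariant Hermitian metric on $\bD$ for which every horizontal
holomorphic map from the hyperbolic disc $\Delta$ is distance decreasing. Every
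horizontal holomorphic map $\Delta^*\to\bD$ extends to $\Delta$.
\end{theorem}

\begin{theorem}[{\cite[1.11--1.13]{Del87}}]\label{deligne}
On a smooth connected quasi-projective variety, a Hodge local system is
semisimple, say $V=\bigoplus W_i\otimes M_i$ with the $W_i$ irreducible and distinct.
Each $W_i$ is Hodge, with a decomposition that is unique up to shift. Every
polarized variation on $V$ is obtained from these and from gradings of the vector
spaces $M_i$.
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.3]{Sim92}}]\label{simpson}
Let $C\to X$ be a morphism of smooth connected projective varieties which is
surjective on $\pi_1$. A local system on $X$ is Hodge if its pullback to $C$ is.
\end{theorem}

Let $W$ be irreducible and Hodge. The indices $p$ with $W^p\ne0$ are consecutive,
since a gap would give a proper nonzero flat subbundle $F^p$. We shift them to be
$0,\dots,l$, where $l<\operatorname{rank}W$. By Schur's lemma, $\psi$ is then
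determined up to a positive scalar. We call the resulting period domain the
\emph{type} of $W$. A given representation has only finitely many possible types,
because a type is specified by the sign of $\psi$ and the Hodge numbers.

Unless stated otherwise, a Hodge local system carries the direct sum of these
normalized variations. Thus only finitely many period domains occur in rank at
most $n$, up to isomorphism. We give them the metrics of Theorem \ref{schwarz}.

\subsection{Monodromy}
A point $x\in\bD$ defines the Hodge metric $h_x=\bigoplus(-1)^p\psi|_{V^p}$, with
norm $|\cdot|_x$. There is a constant $c>0$, depending only on $n$, such that
\begin{equation}\label{lip}
|v|_x\le e^{c\,d(x,x')}\,|v|_{x'}\qquad\text{for all $v$ and all }x,x'\in\bD.
\end{equation}
Indeed, the gradient of $x\mapsto\log|v|_x$ at a fixed point is bounded as $[v]$
ranges over projective space, and $\bD$ is homogeneous.

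Let $N_3(Y)\subset N(Y)$ consist of the local systems whose monodromy is conjugate
into the kernel of $\GL_n(\Z)\to\GL_n(\Z/3)$. Put $\epsilon=(\log2)/c$.

\begin{lemma}\label{short}
Let $V$ be Hodge of rank $n$, and let $g$ be an element of its monodromy group that
moves some point of $\bD$ by at most $R$. Then $|\tr g|\le ne^{cR}$. If
$V\in N_3(Y)$ and $R<\epsilon$, then $g=1$.
\end{lemma}

\begin{proof}
If $gv=\lambda v$, then $|v|_x=|\lambda|\,|v|_{gx}$, so $|\lambda|\le e^{cR}$ by
\eqref{lip}. In the second case, the eigenvalues of the integer matrix $(g-1)/3$
therefore have modulus less than $1$. Its powers tend to zero, so they are
eventually zero. Thus $g$ is unipotent, and $g=1$.
\end{proof}

\begin{lemma}\label{traces}
A finitely generated group $\Pi$ has a finite subset $\Sigma$ such that a semisimple
representation of rank $n$ is determined, up to isomorphism, by its traces on
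$\Sigma$.
\end{lemma}

\begin{proof}
A semisimple representation is determined by its character. The functions
$\tr\rho(\gamma)-\tr\rho'(\gamma)$, for $\gamma\in\Pi$, generate an ideal in the
Noetherian coordinate ring of $\Hom(\Pi,\GL_n)^2$, and finitely many of them suffice
to generate it.
\end{proof}

\subsection{Limits of period maps}
The next lemma is a standard normal family argument; compare \cite[\S2]{Sim97}
and, in rank two, \cite[\S2]{HZ}. We write $\widetilde Y_s$ for the fibers of the
universal cover of $\cY_U$.

\begin{lemma}\label{limit}
Let $\cY\to S$ be a family, $U\subset S$ a contractible open set, and $W$ an
irreducible local system on $\cY_U$. Suppose that $s_k\to s$ in $U$ and that each
$W|_{Y_{s_k}}$ is Hodge of type $\bD$, with period map $\Phi_k$. Then $W|_{Y_s}$ is
Hodge of type $\bD$. Along a subsequence, its period map $\Phi$ satisfies
$\Phi_k(y_k)\to\Phi(y)$ whenever $y_k\in\widetilde Y_{s_k}$ tends to
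$y\in\widetilde Y_s$.
\end{lemma}

\begin{proof}
Locally on $\cY$, the family is the product of the base with a polydisc. In such
charts the $\Phi_k$ are equicontinuous by Theorem \ref{schwarz}. Fix $y_k\to y$, and
let $h_k$ be the Hodge metric at $\Phi_k(y_k)$. Let $\rho$ be the monodromy of $W$.
Joining $y$ to $\gamma y$ by a chain of charts, we see that $\rho(\gamma)$ moves
$\Phi_k(y_k)$ by an amount bounded independently of $k$. By \eqref{lip},
$\rho(\gamma)^*h_k\le c_\gamma h_k$ for a constant $c_\gamma$.

Pass to a subsequence along which $h_k/\|h_k\|$ converges. The limit is a nonzero
semipositive form with $\rho$-invariant kernel, so it is definite. Since
$\det h_k=|\det\psi|$ is constant, the $h_k$ are bounded. The map $x\mapsto h_x$ is
proper, so the points $\Phi_k(y_k)$ remain in a compact subset of $\bD$. By
Arzel\`a--Ascoli, a subsequence of the $\Phi_k$ converges locally uniformly in every
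chart. The limit is holomorphic, horizontal and equivariant.
\end{proof}

\section{Boundedness of monodromy representations}\label{s:bound}

In this section and the next, $\cC\to\oS$ is a family of stable curves of genus
$g\ge2$ over a smooth connected projective variety. It is smooth over a dense
Zariski open subset $S$. For $s\in S$ we give $C_s$ its hyperbolic metric, which has
area $4\pi(g-1)$.

Recall the local structure over a sufficiently small ball $U$ centered at a point
$b\in\oS$ \cite[Chapter X]{ACG}. Near each node of $C_b$ the family is
\[
\{zw=t(s)\}\subset\Delta^2\times U,\qquad t(b)=0.
\]
The inclusion $C_b\subset\cC_U$ is a homotopy equivalence. For $s\in U\cap S$, the
resulting map $C_s\to C_b$ collapses the vanishing cycles $|z|=|w|$. Thus
$\pi_1(\cC_U)=\pi_1(C_b)$ is the quotient of $\pi_1(C_s)$ by the normal subgroup that
these cycles generate. In particular, restriction from $\cC_U$ to $C_s$ preserves
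monodromy groups and irreducibility, and is injective on isomorphism classes.

\begin{lemma}\label{annulus}
Given $\bD$ and $a,\ell>0$, there is an $R$ with the following property. If a
holomorphic map $\Phi$ from a closed annulus $A$ to $\bD$ has area at most $a$, and
both boundary curves have image of length at most $\ell$, then $\Phi(A)$ has diameter
at most $R$.
\end{lemma}

\begin{proof}
Lelong's inequality \cite[Chapter 3, \S2]{GH} says that a closed analytic curve through
the center of a Euclidean ball of radius $r$ has area at least $\pi r^2$. Apply it in
a small chart of $\bD$ and use homogeneity. We obtain $\delta>0$, depending only on
$\bD$, such that any open unit ball centered on $\Phi(A)$ and disjoint from
$\Phi(\partial A)$ contributes at least $\delta$ to the area of $\Phi$.

Fix $x_0\in A$ and put $u(x)=d(\Phi(x_0),\Phi(x))$, so that $u(A)$ is an interval $[0,m]$.
For each integer $j$ with $0\le2j\le m$, choose $x_j$ with $u(x_j)=2j$. The open unit
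balls about the points $\Phi(x_j)$ are disjoint. Since $u(\partial A)$ is covered by two
intervals of length $\ell$, at most $\ell+4$ of these balls meet $\Phi(\partial A)$.
Hence $m/2\le\ell+4+a/\delta$.
\end{proof}

\begin{proposition}\label{finite}
Every $b\in\oS$ is the center of a ball $U$ for which there are finitely many local
systems $V_1,\dots,V_m$ on $\cC_U$ such that, for all $s\in U\cap S$, each element of
$N_3(C_s)$ is the restriction of some $V_j$.
\end{proposition}

\begin{proof}
Let $s\in U\cap S$ and $V\in N_3(C_s)$, with period map $\Phi$. All bounds below are
independent of $s$ and $V$.

A vanishing cycle is the core of an annulus $|t(s)|<|z|<1$. Its length in the
hyperbolic metric of that annulus is $2\pi^2/\log|t(s)|^{-1}$, which is less than
$\epsilon$ if $U$ is small. By Theorem \ref{schwarz} and Lemma \ref{short}, its
monodromy is trivial. So $V$ extends to $\cC_U$, and is given by a semisimple
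representation $\rho$ of $\pi_1(C_b)$. Also, each branch of $\Phi$ is single-valued on
each \emph{neck} $\{|z|,|w|\le\frac12\}\subset C_s$.

By the Schwarz--Pick lemma, the hyperbolic metrics of the fibers are uniformly
bounded on compact subsets of the smooth locus of $\cC\to\oS$. So the boundary
circles of the necks have bounded length. The area of a neck is at most
$4\pi(g-1)$. Since $\Phi$ decreases lengths and areas, Lemma \ref{annulus} bounds the
diameter of the image of each neck.

Choose $\Sigma\subset\pi_1(C_b)$ as in Lemma \ref{traces}. Represent each
$\gamma\in\Sigma$ by finitely many smooth arcs avoiding the nodes, joined by arcs inside
the regions $|z|,|w|<\frac12$. After shrinking $U$, we can move the arcs of the first
kind to arcs of bounded length in $C_s$, and join their endpoints inside the
corresponding necks. This gives a loop in $C_s$ representing $\gamma$. Along each of its
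finitely many pieces, $\Phi$ moves a bounded distance. By Lemma \ref{short}, the
integers $\tr\rho(\gamma)$, $\gamma\in\Sigma$, are bounded. So there are finitely many
possibilities for $\rho$.
\end{proof}

\section{Quot spaces of Hodge filtrations}\label{s:quot}

We keep the notation $b\in U\subset\oS$. The point of the next proposition is that
the analytic set it produces is defined on all of $U$, not only on $U\cap S$.

\begin{proposition}\label{analytic}
Let $V$ be a semisimple local system on $\cC_U$. After shrinking $U$ about $b$, there is
a closed analytic subset $A\subset U$ with
\[
A\cap S=\{s\in U\cap S: V|_{C_s}\text{ is Hodge}\}.
\]
\end{proposition}

\begin{proof}
By Theorem \ref{deligne}, and by taking finite intersections and unions, it suffices
to treat the set $H$ of points $s\in U\cap S$ at which an irreducible $V$ is Hodge of a
given type $\bD$.

\emph{The degrees are bounded.} The Chern form of $\det F^p$ on $\bD$, for the Hodge
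metric, is invariant. It is therefore bounded with respect to the invariant metric.
By Theorem \ref{schwarz}, for $s\in H$ the integer $|\deg F^p|$ is at most a constant
times the area of $C_s$. So the quotients $(V\otimes\cO_{C_s})/F^p$ have finitely many
possible Hilbert polynomials with respect to the relative dualizing sheaf $\omega$,
which is a relatively ample line bundle.

\emph{A proper parameter space.} Put $E=V\otimes\cO_{\cC_U}$, with its relative connection
$\nabla\colon E\to E\otimes\omega$. Consider pairs $(s,F^\bullet)$, where $s\in U$ and
$F^\bullet$ is a filtration of $E|_{C_s}$ by coherent subsheaves, whose quotients have
the Hilbert polynomials just found, and which satisfies
$\nabla F^p\subset F^{p-1}\otimes\omega$. These pairs form an analytic space $Q$ which is
proper over $U$.

To see this, shrink $U$ so that $E$ is a quotient of some
$G=(\omega^{-a})^{\oplus e}$, with kernel $K$. The relative Quot schemes of $G$ are
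projective over $\oS$ \cite{Gro61}. In a finite union of fiber products of them,
restricted to $U$, the space $Q$ is cut out by the successive vanishing of the maps
\[
K\to G_p,\qquad F^p\to G_{p-1},\qquad
\nabla\colon F^p\to G_{p-1}\otimes\omega.
\]
Here the $G_p$ are the universal quotients of $G$, and $F^p=\ker(E\to G_p)$ once the
first maps vanish. At each stage the maps are $\cO$-linear, with targets flat over the
parameter space. So their vanishing is a closed analytic condition: twisting by a high
power of $\omega$ and pushing forward turns it into the vanishing of sections of a
vector bundle.

\emph{Polarized filtrations fill out components.} Let $Q^\circ\subset Q$ be the set where
$s\in S$ and the $F^p$ are subbundles. Its complement is closed analytic. Let
$Q^+\subset Q^\circ$ be the set where the flag $F^\bullet$ lies in $\bD$ at every point of
$C_s$. The image of $Q^+$ in $U$ is $H$. Now $Q^+$ is open in $Q^\circ$, because $C_s$ is
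compact and $\bD$ is open in the flag variety. It is closed in $Q^\circ$ by Lemma
\ref{limit}. Each irreducible component of $Q$ meets $Q^\circ$ in a set which is empty,
or connected and dense. Hence the closure of $Q^+$ is a union of irreducible components
of $Q$.

By Remmert's proper mapping theorem, the image $A$ of this closure is a closed analytic
subset of $U$. The set $H$ is dense in $A$, and it is closed in $U\cap S$ by Lemma
\ref{limit}. Thus $A\cap S=H$.
\end{proof}

\begin{theorem}\label{curves}
The sets $N_3(C_s)$ are finite, and they are locally constant on a dense Zariski open
subset of $S$.
\end{theorem}

\begin{proof}
Finiteness follows from Proposition \ref{finite}. Let $Z\subset S$ be the set of points
near which the sets are not constant, and let $b\in\oS$. Take $U$ and $V_1,\dots,V_m$ as
in Proposition \ref{finite}. We may assume that the $V_j$ are distinct and that each
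restricts to an element of $N_3$ on some fiber. Apart from being Hodge, the conditions
defining $N_3$ depend only on the monodromy group, so each $V_j$ satisfies them on every
smooth fiber. After shrinking $U$, Proposition \ref{analytic} gives closed analytic
subsets $A_j\subset U$ with
\[
N_3(C_s)=\{V_j|_{C_s}: s\in A_j\}\qquad\text{for } s\in U\cap S.
\]
Each $A_j$ is either all of $U$ or nowhere dense. Therefore $Z\cap U=B\cap S$, where $B$
is the union of the nowhere dense $A_j$. The closure of $B\cap S$ in $U$ is the union of
the irreducible components of $B$ that meet $S$. As $b$ was arbitrary, the closure of
$Z$ is a nowhere dense analytic subset of $\oS$. By Chow's theorem it is algebraic.
\end{proof}

\section{Algebraicity of the non-abelian Hodge locus}\label{s:alg}

\subsection{Reduction to curves}

\begin{proof}[Proof of Theorem \ref{strata}]
We may assume that the fibers have positive dimension. By Noetherian induction, it
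suffices to take $S$ smooth and affine, and to find a dense Zariski open subset on which
$N(Y_s)$ is finite and locally constant. For this we may freely replace $S$ by a
nonempty connected variety \'etale over it. In particular we may assume that there is a
section, so that $\pi_1(\cY)=\Pi\rtimes\pi_1(S)$, where $\Pi$ is the fundamental group of
a fiber.

Let $\Pi'$ be the intersection of the kernels of all homomorphisms $\Pi\to\GL_n(\Z/3)$.
It is characteristic of finite index, and $\Pi'\rtimes\pi_1(S)$ defines a finite \'etale
cover $\cY'\to\cY$. Shrink $S$. By resolution of singularities and generic smoothness,
$\cY'$ is then the complement of a relative normal crossings divisor in a smooth
projective family $\cX\to S$. Shrink $S$ again. By Bertini and Lefschetz, a general linear
section of $\cX$ of suitable codimension is a smooth projective family of connected
curves $C_s\subset X_s$, each meeting $Y'_s$, with $\pi_1(C_s)\to\pi_1(X_s)$ surjective.

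Let $L_s$ be the set of integral local systems $V$ of rank $n$ on $Y_s$, with no
nontrivial unipotent monodromy, whose pullback $V'$ to $Y'_s$ extends to a local system
$V''$ on $X_s$. Put $r(V)=V''|_{C_s}$. The sets $L_s$ are locally constant, and $r$
commutes with transport, since both are defined in terms of fundamental groups. The map
$r$ is finite-to-one: $r(V)$ determines $V'$, and $V$ is a direct summand of the direct
image of $V'$ on $Y_s$. We claim that
\begin{equation}\label{reduction}
N(Y_s)=\{V\in L_s: r(V)\in N_3(C_s)\}.
\end{equation}
If $V\in N(Y_s)$, then $V'\in N_3(Y'_s)$. A loop around a boundary divisor is freely
homotopic to arbitrarily short loops in a hyperbolic punctured disc, so its monodromy is
trivial by Lemma \ref{short}. Thus $V\in L_s$. The variation on $C_s\cap Y'_s$ extends to
$C_s$ by Theorem \ref{schwarz}, so $r(V)\in N_3(C_s)$. Conversely, if $r(V)$ is Hodge, then
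so is $V''$ by Theorem \ref{simpson}. Hence so are $V'$, its direct image, and, by Theorem
\ref{deligne}, the summand $V$. This proves \eqref{reduction}.

It remains to see that $N_3(C_s)$ is finite and generically locally constant. If the
genus is at most $1$, period maps are constant by Theorem \ref{schwarz}. Then $N_3(C_s)$
consists of the trivial local system alone, by Lemma \ref{short}. If the genus is at
least $2$, we apply stable reduction \cite[2.24]{dJ}: after a further \'etale base
change, the curves extend to a family of stable curves over a smooth projective
compactification of $S$. Theorem \ref{curves} now applies.
\end{proof}

\subsection{From local constancy to algebraicity}
The sets $P_s$ were defined using pure $\Z$-PVHS, and the sets $N(Y_s)$ using complex
variations. The next lemma accounts for the difference.

\begin{lemma}\label{pure}
We have $P_s\subset N(Y_s)$. Let $U\subset S$ be a contractible open set, let $s,s'\in U$,
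and let $V$ be a local system on $\cY_U$ whose restriction to $Y_s$ lies in $P_s$. If each
irreducible constituent of $V$ is Hodge on $Y_{s'}$, of the same type as on $Y_s$, then
$V|_{Y_{s'}}\in P_{s'}$.
\end{lemma}

\begin{proof}
The Zariski closure of the monodromy of a Hodge local system is reductive, by Theorem
\ref{deligne}. By Jacobson--Morozov, a nontrivial rational unipotent element would lie
in the image of a $\Q$-homomorphism from $\SL_2$, whose diagonal torus would give a
noncentral cocharacter. Hence $P_s\subset N(Y_s)$.

By Theorem \ref{deligne} and Schur's lemma, the $\Z$-PVHS on $Y_s$, of weight $k$ say, is
an orthogonal sum $\bigoplus W_i\otimes M_i$. Here $W_i$ is normalized, with indices
$0,\dots,l_i$, and $M_i$ is a polarized graded vector space. On $Y_{s'}$, keep the lattice,
the form $\psi$ and the $M_i$, and use the Hodge decompositions of the $W_i|_{Y_{s'}}$.
Since the types agree, the result is polarized by $\psi$.

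Complex conjugation maps $W_i\otimes M_i$ to some $W_j\otimes M_j$ by a tensor product
$\alpha\otimes\beta$ of antilinear maps, with $\alpha$ flat. Uniqueness in Theorem
\ref{deligne} gives $\alpha(W_i^p)=W_j^{l_i-p}$ on both fibers. So on both fibers the
condition $\overline{V^p}=V^{k-p}$ says that $\beta(M_i^q)=M_j^{k-l_i-q}$ for all $i$ and
$q$. It holds on $Y_s$, hence on $Y_{s'}$. Finally, anisotropy depends only on the
monodromy.
\end{proof}

We also need a known extension property; see \cite[\S2.3]{LL} and \cite{EK}. The short
argument below appears for rank two in \cite[\S3]{HZ}.

\begin{lemma}\label{extend}
Let $\cY\to T$ be a family with a section, and let $V$ be a semisimple local system on a
fiber whose isomorphism class has finite orbit under $\pi_1(T)$. After a finite \'etale
base change, $V$ extends to $\cY$.
\end{lemma}

\begin{proof}
Write $\pi_1(\cY)=\Pi\rtimes\pi_1(T)$. After a finite cover, each irreducible constituent
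$\rho\colon\Pi\to\GL_r(\C)$ of $V$ has its class fixed by $\pi_1(T)$. Schur's lemma gives a
homomorphism $a\colon\pi_1(T)\to\PGL_r(\C)$ with
$\rho(\sigma\gamma\sigma^{-1})=a(\sigma)\rho(\gamma)a(\sigma)^{-1}$. The preimage of the
image of $a$ in $\SL_r(\C)$ is finitely generated. By Selberg's lemma it has a torsion-free
subgroup of finite index, and this subgroup injects into $\PGL_r(\C)$. So on a subgroup of
finite index, $a$ lifts to a homomorphism $\tilde a$ into $\SL_r(\C)$. Then
$\gamma\sigma\mapsto\rho(\gamma)\tilde a(\sigma)$ extends $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of \textup{(2$'$)}]
Take the strata of Theorem \ref{strata}, and transport an element of $N(Y_s)$ over a small
ball in its stratum. It stays Hodge. The loci where one of its constituents has a given
type are disjoint, finite in number, and closed by Lemma \ref{limit}. So the types are
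constant on the ball. By Lemma \ref{pure}, the sets $P_s$ are finite and locally constant
along the strata.

For (1), choose a point $s_\alpha$ in each stratum and a path from $0$ to it. Up to
$\pi_1(S,0)$, each representation in question corresponds to an element of one of the
finite sets $P_{s_\alpha}$. A semisimple complex representation has at most one
$\Q$-form. By the Jordan--Zassenhaus theorem \cite[\S79]{CR}, that form has finitely many
isomorphism classes of invariant lattices. This proves (1).

Next we show that $P$ is closed. Over a contractible open set $U\subset S$, the relative
character variety is the product of $U$ with the space of semisimple representations of the
fundamental group of a fiber, up to conjugacy. Let $(s_k,V_k)\in P$ converge to $(s,V)$.
The traces of the $V_k$ are integers, so $V_k\cong V$ for large $k$ by Lemma \ref{traces}.
Pass to a subsequence on which the types of the constituents are constant. Lemmas
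\ref{limit} and \ref{pure} then give $V\in P_s$.

For each stratum $S_\alpha$, the variety $T_\alpha=\cY|_{S_\alpha}$ is smooth and connected
and surjects onto $S_\alpha$, and the pulled-back family has a section. Each
$V\in P_{s_\alpha}$ has finite orbit under $\pi_1(T_\alpha)$. By Lemma \ref{extend}, it
extends to $\cY\times_ST_V$ for a connected finite \'etale cover $T_V$ of $T_\alpha$. By the
Riemann--Hilbert correspondence \cite[II.5.9]{Del70}, the extension comes from an algebraic
flat bundle with regular singularities. Its restrictions to the fibers are exactly the
transports of $V$ along paths in $S_\alpha$. The disjoint union $T$ of the finitely many
$T_V$ satisfies (2$'$).

If the fibers are projective, this flat bundle defines a morphism $T\to M_\dR(\cY/S,\GL_n)$
with image $P$. So $P$ is constructible. It is closed in the Euclidean topology, because
$M_\dR$ is homeomorphic to the relative character variety \cite[II, \S7]{Sim94}. Hence it is
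Zariski closed.

If the fibers are open, consider a cover and compactification $\cY'\subset\cX$ as in the
proof of Theorem \ref{strata}. The map $V\mapsto V''$ is finite-to-one and commutes with
transport. So the image of $P$ is again closed, and finite and locally constant along strata.
The last two paragraphs show that it is Zariski closed in $M_\dR(\cX/S,\GL_n)$.
\end{proof}

The same proof applies if $P_s$ is replaced by $N(Y_s)$, or by the anisotropic part of
Simpson's locus. In either case the second assertion of Lemma \ref{pure} is not needed. We
end with the Dolbeault half of Simpson's conjecture for $P$, also obtained in \cite{ET}.

\begin{corollary}
Suppose that $\cY\to S$ is projective. Then the graph of the non-abelian Hodge correspondence
on $P$ is Zariski closed in $M_\dR\times_SM_\Dol$, and its image in $M_\Dol$ is Zariski closed.
\end{corollary}

\begin{proof}
The moduli space of $\lambda$-connections is a variety over $\mathbb A^1$ with a
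$\mathbb G_m$-action, whose fibers over $1$ and $0$ are $M_\dR$ and $M_\Dol$
\cite[\S4]{Sim97}. For $x\in P$, the Rees construction on the Hodge filtration shows that the
Higgs bundle of $x$ is the unique point of $M_\Dol$ in the closure of $\mathbb G_m\cdot x$.
Since $P$ is algebraic, the graph and its image are constructible. They are closed because $P$
is closed in Simpson's locus, which is proper over $S$ and maps holomorphically to both spaces
\cite[Theorem 12.1]{Sim97}.
\end{proof}

\end{document}
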